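\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sR}{\hat{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\let\eps\varepsilon

\title{Tight size-Ramsey bounds for odd cycles via subcube decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-colour size-Ramsey number $\sR_k(H)$ is the smallest number of edges in a graph all of whose $k$-edge-colourings contain a monochromatic copy of $H$. We prove that if $n$ is odd and sufficiently large in terms of $k$, then
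\[
\sR_k(C_n)=\Theta(k4^kn),
\]
with absolute implied constants. The best previous estimate was $e^{\Theta(k)}n$. More generally, we determine the order of the size-Ramsey number of any number of long cycles of comparable lengths, for every combination of parities. The upper bound carries the subcube decomposition behind the Jenssen--Skokan theorem over to host graphs of bounded degree, without the regularity lemma. The lower bound of order $k4^kn$ holds for all connected non-bipartite graphs on $n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Write $G\to(H_1,\dots,H_k)$ if, however the edges of the graph $G$ are coloured with $1,\dots,k$, there is an $i$ for which colour $i$ contains a copy of $H_i$. A basic task of Ramsey theory is to decide how small such a \emph{host graph} $G$ can be. The least possible number of vertices is the \emph{Ramsey number} $R(H_1,\dots,H_k)$. The least possible number of edges is the \emph{size-Ramsey number} $\sR(H_1,\dots,H_k)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. When all the $H_i$ equal $H$ we write $R_k(H)$ and $\sR_k(H)$.

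Long odd cycles are one of the few families whose Ramsey numbers are known for every number of colours. Confirming a conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} for large $n$, Jenssen and Skokan~\cite{JS} proved that
\begin{equation}\label{eq:JS}
R_k(C_n)=2^{k-1}(n-1)+1
\end{equation}
whenever $k\geq2$ is fixed and $n$ is odd and sufficiently large. The complete graph of this order has quadratically many edges in $n$, and most of them are unnecessary. Beck~\cite{Beck} showed that paths have linear size-Ramsey numbers, and Haxell, Kohayakawa and \L uczak~\cite{HKL} showed that $\sR_k(C_n)=O_k(n)$. What remains is to find the dependence on the number of colours.

For paths this was settled by Beke, Li and Sahasrabudhe~\cite{BLS}, whose lower bound of order $(k^2\log k)n$ matches an upper bound of Krivelevich~\cite{Kri}. Wang and Wang~\cite{WW} then showed that long even cycles have the same order. Much less is known for odd cycles. Javadi, Khoeini, Omidi and Pokrovskiy~\cite{JKOP} gave a linear bound that avoids the regularity lemma. Javadi and Miralaei~\cite{JM} proved a lower bound exponential in $k$ and an upper bound of $2^{O(k^2)}n$, and Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} reduced the latter to $e^{O(k)}n$. Thus $\sR_k(C_n)=e^{\Theta(k)}n$ for large odd $n$, but these results do not identify the base of the exponential. Here we determine $\sR_k(C_n)$ up to an absolute constant factor.

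\begin{theorem}\label{thm:odd}
There are absolute constants $c,C>0$ such that, for every $k\geq1$ and every odd $n$ sufficiently large in terms of $k$,
\[
c\,k4^kn\leq\sR_k(C_n)\leq C\,k4^kn.
\]
\end{theorem}

Our host graph has $O(2^kn)$ vertices. By \eqref{eq:JS}, it is therefore optimal up to a constant factor in its number of vertices and its number of edges at the same time.

The factor $4^k$ has a simple explanation. With $k-1$ bipartite colours one can colour all edges between $2^{k-1}$ parts, and a random partition leaves about a $4^{-(k-1)}$ proportion of the edges in each part. We claim no novelty for the resulting lower bound of order $4^kn$. The additional factor $k$ comes from choosing the parts with more care, and it is present for every connected non-bipartite graph.

\begin{theorem}\label{thm:general}
Let $H$ be a connected graph on $n$ vertices with chromatic number $\chi\geq3$, let $k\geq 1$ and let $K=(\chi-1)^{k-1}$. If $n-1\geq12\log(2K)$, then
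\[
\sR_k(H)>10^{-8}(n-1)K^2\log(2K).
\]
\end{theorem}

Together, these theorems show that long odd cycles have the smallest size-Ramsey numbers among connected non-bipartite graphs of their order, up to a constant that does not depend on $k$.

At the end of~\cite{JS}, Jenssen and Skokan ask for an extension of their methods to cycles of mixed parity. For size-Ramsey numbers we obtain one that covers all cases. This is our main theorem.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $a,b\geq0$ be integers with $k=a+b\geq1$, let $s=a+1$, and let $n$ be sufficiently large in terms of $k$. If $a$ of the integers $n_1,\dots,n_k\in[n,2n]$ are even and $b$ are odd, then
\[
c\,4^bs(s\log s+b)n\leq\sR(C_{n_1},\dots,C_{n_k})\leq C\,4^bs(s\log s+b)n.
\]
\end{theorem}

Theorem~\ref{thm:odd} is the case $a=0$. The case $b=0$ gives the order found in~\cite{BLS,WW}, where it is proved for a much wider range of $n$. Apart from textbook tools, the only result we quote is the lower bound of~\cite{BLS}, and we need it only when $a\geq2$.

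We finish this section with a word on the method. The proof of \eqref{eq:JS} passes to a reduced graph and assigns to each of its vertices a subcube of the hypercube, according to which of its monochromatic components are bipartite. In a host of average degree $O(k2^k)$, a reduced graph is not available. We show that a subcube decomposition can nevertheless be found in the host itself. The role of connected matchings is taken by bipartite subgraphs in which any two vertices are joined by paths of all lengths that parity permits, within a wide range. We find these by following non-backtracking walks. A weighted averaging over the hypercube then reduces the problem to a small vertex set, where an edge count finishes the proof.

\section{Notation and Terminology}

Logarithms are natural and $[k]=\{1,\dots,k\}$. For a graph $G$ we write $v(G)$ and $e(G)$ for its numbers of vertices and edges, and $G[S]$ for the subgraph induced by $S$. The set $S$ \emph{spans} the edges of $G[S]$. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.

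The \emph{length} of a walk is its number of edges, and $P_n$ is the path on $n$ vertices. A walk $w_0w_1\dots w_t$ is \emph{non-backtracking} if $w_{i+1}\neq w_{i-1}$ for $0<i<t$. If the girth exceeds $t$, such a walk is a path. In a bipartite graph with given vertex classes, an integer $\ell$ is \emph{admissible} for two vertices if either $\ell$ is even and they lie in the same class, or $\ell$ is odd and they lie in different classes.

We use two forms of Chernoff's inequality for a binomial random variable $X$:
\[
\PP(X\leq\EE X/2)\leq e^{-\EE X/8},\qquad\PP(X\geq2\mu)\leq e^{-\mu/3}\quad\text{for }\mu\geq\EE X.
\]

\section{Elastic Graphs, a Decomposition and Clustered Partitions}

This section states the four results from which Theorem~\ref{thm:main} is assembled and explains how they fit together. The next two definitions refer to a given integer $n\geq4$, which we suppress from the terminology.

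\subsection{Elastic Graphs}

\begin{definition}
A bipartite graph with at least two vertices is \emph{elastic} if, for all distinct vertices $x,y$ and every integer $\ell\in[\sqrt n,2n]$ admissible for $x$ and $y$, it contains a path of length $\ell$ from $x$ to $y$.
\end{definition}

\begin{observation}\label{obs}
An elastic graph has at least $2n$ vertices and diameter at most $\sqrt n+2$. Applying the definition to the ends of an edge shows that it contains $C_m$ for every even $m\in[n,2n]$.
\end{observation}

\begin{definition}
A graph is \emph{$\kappa$-sparse} if every set $S$ of at most $1000n$ vertices spans at most $\kappa\abs S$ edges.
\end{definition}

A graph that is much denser globally than locally contains an elastic subgraph. It is essential that the constants $40$ and $1000$ do not depend on $\Delta$ or $L$.

\begin{proposition}\label{prop:elastic}
For all $\Delta,L\geq1$ there is a $g$ such that the following holds for all sufficiently large $n$ and all $\kappa\geq1$. Let $F$ be a $\kappa$-sparse graph with at most $Ln$ vertices, maximum degree at most $\Delta$ and girth greater than $g$. If $e(F)>40\kappa\,v(F)$, then $F$ has an elastic subgraph.
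\end{proposition}

Using local sparsity to find long cycles goes back to Beck~\cite{Beck} and Krivelevich~\cite{Kri}. Subgraphs with paths of many prescribed lengths between any two vertices appear in the work of Liu and Montgomery~\cite{LM}, where the lengths fall short of linear by a polylogarithmic factor.

\subsection{A Decomposition}

The following statement replaces the division of a colour class into bipartite and non-bipartite components that is used in~\cite{JS} and, in a similar form, by \L uczak, Simonovits and Skokan~\cite{LSS}.

\begin{proposition}\label{prop:decomp}
Let $L\geq1$ and $\eps>0$, let $n$ be sufficiently large, and let $m\in[n,2n]$ be odd. Let $F$ be a graph with at most $Ln$ vertices and girth greater than $2L$ that contains no $C_m$. Then there is a partition $V(F)=U^0\cup U^1\cup U^\ast\cup U^\circ$ such that
\begin{enumerate}[\rm(D1)]
\item $U^0$ and $U^1$ are independent sets;
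\item $F[U^\ast]$ has no elastic subgraph;
\item each vertex of $U^\ast$ has at most one neighbour in $U^0\cup U^1$;
\item $\abs{U^\circ}\leq\eps n$.
\end{enumerate}
\end{proposition}

We apply it to a host with the following properties. Given $a$ and $b$ as in Theorem~\ref{thm:main}, set
\begin{equation}\label{eq:param}
s=a+1,\quad\nu=\log(2s)+\frac bs,\quad\kappa=\lceil30000\nu\rceil,\quad M=10^8,\quad L=8Ms2^b.
\end{equation}

\begin{proposition}\label{prop:host}
There is a $\Delta=\Delta(a,b)$ such that, for every $g$ and all sufficiently large $n$, some graph $G$ on $Ln$ vertices has the following properties.
\begin{enumerate}[\rm(G1)]
\item $e(G)\leq\nu L^2n$.
\item $G$ has maximum degree at most $\Delta$ and girth greater than $g$.
\item For every integer $q\in[s,s+b]$ and every set $Y$ of $Mqn$ vertices, $G[Y]$ has a $\kappa$-sparse subgraph with more than $41\kappa q\abs Y$ edges.
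\end{enumerate}
\end{proposition}

\subsection{Clustered Partitions}

Call a set of vertices \emph{$t$-scattered} if every component of the subgraph it induces has at most $t$ vertices. The new part of our lower bounds is a statement about uncoloured graphs.

\begin{theorem}\label{thm:cluster}
Let $K\geq1$ and $t\geq12\log(2K)$ be integers. The vertex set of every graph with at most $10^{-8}tK^2\log(2K)$ edges is the union of $K$ disjoint $t$-scattered sets.
\end{theorem}

The logarithm has the same origin as the one in bounds for bipartite holes (see Feige and Kogan~\cite{FK}). Our proof uses a subsampling step familiar from quantitative versions of the Erd\H{o}s--Stone theorem such as~\cite{BolErd}.

\subsection{Proof of Theorem~\ref{thm:main}: An Overview}

Suppose that the host $G$ is coloured with none of the required cycles. Proposition~\ref{prop:decomp}, applied to each of the $b$ odd colours, gives almost every vertex a word in $\{0,1,\ast\}^b$. As in~\cite{JS}, we read this word as a subcube of $\{0,1\}^b$. Among vertices whose subcubes share a point, an odd colour can be used freely only between vertices that have a $\ast$ in its coordinate.

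A vertex with $j$ stars therefore has only $a+j$ usable colours, while its subcube has $2^j$ points. Exponential growth beats linear growth, so averaging yields a $j$ and a set of $M(s+j)n$ vertices that have $j$ stars each and share a point. By (G3) and Proposition~\ref{prop:elastic}, some colour contains an elastic subgraph there. This is impossible for an even colour by Observation~\ref{obs}, and for an odd colour by (D2).

We prove the lower bounds in Section~\ref{sec:lower} and the three propositions in Sections~\ref{sec:elastic}--\ref{sec:host}. The argument just sketched is carried out in Section~\ref{sec:main}.

\section{Clustered Partitions and the Lower Bounds}\label{sec:lower}

We build the partition in Theorem~\ref{thm:cluster} greedily, with the next lemma supplying the parts.

\begin{lemma}\label{lem:scatter}
Let $Q\geq256$ and $t\geq12\log Q$ be integers, and let $G$ have at most $m:=tQ^2(\log Q)/200$ edges. If $U\subseteq V(G)$ has size $xQt$, where $1\leq x\leq Q^2/16$, then $U$ contains a $t$-scattered set of size greater than $x^{3/2}t$.
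\end{lemma}

\begin{proof}
Put $N=\abs U$ and $r=x^{3/2}$. Let $U'$ consist of the vertices of $U$ with degree at most $4m/N$, so that $\abs{U'}\geq N/2$. Let $S$ be a largest $t$-scattered subset of $U'$, and suppose that $\abs S\leq rt$. Since $x\leq Q^2/16$, we have $rt\leq N/4$. At most $4mrt/N$ edges meet $S$, so there is a set $B\subseteq U'\setminus S$ of at least $N/8$ vertices, each of which has at most
\[
h:=\frac{32mrt}{N^2}=\frac{4\log Q}{25\sqrt x}
\]
neighbours in $S$.

Form $D\subseteq S$ by taking each vertex independently with probability $1/(4r)$. Then $\EE\abs D\leq t/4$, so $\PP(\abs D\geq t)\leq e^{-t/12}\leq1/Q$. Call a vertex of $B$ \emph{free} if it has no neighbour in $S\setminus D$, and let $f$ be the number of free vertices. As $\log(4x^{3/2})\leq3\sqrt x$ for $x\geq1$, each vertex of $B$ is free with probability at least $(4r)^{-h}\geq Q^{-1/2}$. Hence
\[
\EE\big[f\cdot\mathbf 1_{\abs D<t}\big]\geq\frac{N}{8\sqrt Q}-\frac NQ\geq\frac{N}{16\sqrt Q}\geq t.
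\]
So there is an outcome with $\abs D<t$ and $f\geq t$. Adding $t$ free vertices to $S\setminus D$ gives a $t$-scattered subset of $U'$ larger than $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
If $K<1280$, the graph has fewer than $t$ edges, so its whole vertex set is $t$-scattered. Otherwise let $Q=\lfloor K/5\rfloor$. Then $Q\geq256$, $Q\geq K/6$ and $Q^2\geq2K$, so the graph has at most $tQ^2(\log Q)/200$ edges.

Isolated vertices can be added to any part, so we discard them. At most $tQ^2(\log Q)/100\leq tQ^3/16$ vertices remain. While the number of remaining vertices is $xQt$ with $x>1$, remove a set given by Lemma~\ref{lem:scatter}. For each $i\geq0$, the number of steps taken with $2^i<x\leq2^{i+1}$ is at most
\[
\frac{2^iQt}{2^{3i/2}t}+1=2^{-i/2}Q+1.
\]
At most $2\log_2Q$ values of $i$ occur, so there are at most $4Q$ steps in all. Then at most $Qt$ vertices are left, and we divide them into $Q$ sets of size at most $t$. We have used at most $5Q\leq K$ sets.
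\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given a graph with at most $10^{-8}(n-1)K^2\log(2K)$ edges, partition it into $K$ sets that are $(n-1)$-scattered, and index them by $[\chi-1]^{k-1}$. Colour an edge between two different sets with the first coordinate in which their indices differ, and give all other edges colour $k$. Each of the first $k-1$ colour classes is $(\chi-1)$-colourable, and the last has components of order less than $n$. No colour contains $H$.
\end{proof}

For the term $s^2\log s$ in Theorem~\ref{thm:main} we need two more facts.

\begin{theorem}[Beke, Li and Sahasrabudhe~\cite{BLS}]\label{thm:BLS}
There is an absolute constant $c_0>0$ such that $\sR_a(P_n)>c_0(a^2\log a)n$ for every $a\geq2$ and every $n$ sufficiently large in terms of $a$.
\end{theorem}

The second is a weak form of a theorem of Bollob\'as and Scott~\cite{BS}.

\begin{lemma}\label{lem:judicious}
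Let $t\geq1$. The vertices of a graph with $m$ edges can be partitioned into at most $\max\{1,4\sqrt{m/t}\}$ sets, each spanning at most $t$ edges.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume that $m>t$. Split the vertices into two sets spanning $m_1$ and $m_2$ edges, with $m_1+m_2\leq m/2$, and apply induction to both. According as two, one or none of $m_1,m_2$ exceed $t$, the number of sets is at most
\[
4\sqrt{m_1/t}+4\sqrt{m_2/t},\qquad1+4\sqrt{m/(2t)}\qquad\text{or}\qquad2.
\]
Each of these is at most $4\sqrt{m/t}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Call colour $i$ \emph{odd} or \emph{even} according to the parity of $n_i$. As above, $j$ odd colours suffice to colour all edges between $2^j$ disjoint sets so that each of these colour classes is bipartite.

Suppose that $b\geq1$. Put $K=2^{b-1}$ and $t=s\lfloor(n-1)/2\rfloor$, and consider a graph with at most $10^{-8}tK^2\log(2K)$ edges. Partition it by Theorem~\ref{thm:cluster} and use $b-1$ odd colours between the parts. There are $s$ colours left. Divide each component inside a part into $s$ sets of size less than $n/2$, one for each remaining colour, and colour every edge of the component according to the first of these sets that it meets. Within a component each colour has a vertex cover of size less than $n/2$, and so contains no cycle of length at least $n$. This gives a lower bound of order $4^bsbn$.

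Suppose that $a\geq1$. For a suitable absolute constant $c_1>0$, every graph with at most $t:=c_1(s^2\log s)n$ edges has an $a$-colouring with no monochromatic cycle of length at least $n$. This is trivial for $a=1$ and follows from Theorem~\ref{thm:BLS} for $a\geq2$. By Lemma~\ref{lem:judicious}, a graph with at most $4^bt/16$ edges splits into $2^b$ sets spanning at most $t$ edges each. Use the odd colours between these sets and the even colours inside them. This gives a lower bound of order $4^b(s^2\log s)n$.

The first bound is vacuous when $b=0$ and the second when $a=0$. Thus both always hold, and so does their average.
\end{proof}

\section{Non-backtracking Walks and a Proof of Proposition~\ref{prop:elastic}}\label{sec:elastic}

To join two vertices by a path of given length, we grow a large tree from each and connect the leaves. The trees come from the following rooted version of a theorem of Friedman and Pippenger~\cite{FP}. Their argument applies without essential change, and we reproduce it in the Appendix.

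\begin{lemma}\label{lem:FP}
Let $H$ be a graph in which $\abs{N(X)}\geq(D+2)\abs X$ for every set $X$ of at most $m$ vertices. Let $T$ be a forest with at most $m$ vertices and maximum degree at most $D$, consisting of two rooted trees. For any distinct $x,y\in V(H)$, there is a copy of $T$ in $H$ with its roots at $x$ and $y$.
\end{lemma}

The connecting path must have a length that is known in advance. A breadth-first search would only bound this length, so we count non-backtracking walks instead.

\begin{lemma}\label{lem:walk}
For all $\Delta,L\geq1$ there is an integer $t$ with the following property. Let $H$ be a bipartite graph with at most $Ln$ vertices and all degrees between $3$ and $\Delta$. Suppose that
\begin{equation}\label{eq:cut}
e(S,S')\geq\min\{\abs S,\abs{S'},n\}\quad\text{for every partition }V(H)=S\cup S'.
\end{equation}
Let $X$ and $Y$ be sets of at least $n$ vertices, each contained in one vertex class, and suppose that $t$ is admissible for a vertex of $X$ and a vertex of $Y$. Then there is a non-backtracking walk of length exactly $t$ from $X$ to $Y$.
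\end{lemma}

\begin{proof}
For $i\geq1$, let $E_i$ be the set of last edges, and $S_i$ the set of last vertices, of the non-backtracking walks of length $i$ that start in $X$. The set $S_i$ lies in one vertex class. Every edge of $E_i$ or $E_{i+1}$ has exactly one end in $S_i$.

Consider $v\in S_i$, of degree $d\geq 3$, and let $j\geq1$ be the number of edges of $E_i$ at $v$. The number of edges of $E_{i+1}$ at $v$ is $d$ if $j\geq2$, and $d-1$ if $j=1$. So $v$ contributes $d-j$ or $d-2$, respectively, to
\[
\gamma_i:=\abs{E_{i+1}}-\abs{E_i}.
\]
In both cases the contribution is at least $(d-j)/2$, and when $j=1$ it is at least $1$. Summing over $v\in S_i$, we find that
\begin{enumerate}[(i)]
\item $\gamma_i\geq0$;
\item at most $2\gamma_i$ edges meet $S_i$ and lie outside $E_i$;
\item at most $\gamma_i$ edges meet $S_i$ and lie outside $E_{i+1}$.
\end{enumerate}

Let $\delta=1/(\Delta+1)$ and $t=\lfloor3\Delta L/\delta\rfloor+2$. Since $\sum_i\gamma_i\leq e(H)\leq\Delta Ln$, there is an $i\leq t-1$ with $\gamma_i+2\gamma_{i+1}<\delta n$. Put $S=S_i\cup S_{i+1}$ and $S'=V(H)\setminus S$. By (ii) and (iii), fewer than $\delta n$ edges meet $S$ and lie outside $E_{i+1}$. All edges of $E_{i+1}$ have both ends in $S$, so $e(S,S')<\delta n$. On the other hand,
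\[
\abs S\geq\abs{E_i}/\Delta\geq\abs{E_1}/\Delta\geq3n/\Delta>\delta n,
\]
and so \eqref{eq:cut} forces $\abs{S'}<\delta n$. It follows that fewer than $\delta n+\Delta\delta n=n$ edges of $H$ lie outside $E_{i+1}$. By (i), fewer than $n$ edges lie outside $E_t$.

At least $3n$ edges meet $Y$, so one of them belongs to $E_t$. Since $t$ is admissible, $Y$ lies in the same class as $S_t$. The end of this edge in $Y$ therefore belongs to $S_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elastic}]
Let $t$ be given by Lemma~\ref{lem:walk}, and put $g=t$ and $d=20\kappa$. Take a bipartite spanning subgraph $F'$ of $F$ with $e(F')>d\,v(F')$.

We first pass to a well-connected subgraph, by the device that Mader~\cite{Mad} used to find highly connected subgraphs. Call $H\subseteq F'$ \emph{heavy} if
\[
v(H)\geq70n\quad\text{and}\quad e(H)>d\,(v(H)-35n).
\]
By sparsity $v(F')>1000n$, so $F'$ is heavy. Let $H$ be a heavy subgraph with as few vertices as possible. Since $e(H)>d\,v(H)/2>\kappa\,v(H)$, we also have $v(H)>1000n$. Deleting one vertex and using minimality shows that $H$ has minimum degree greater than $d$.

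Suppose that $V_1$ and $V_2$ are proper subsets of $V(H)$, each of size at least $70n$, which together cover $V(H)$ and span all its edges. By minimality,
\[
d\,(v(H)-35n)<e(H)\leq d\,(\abs{V_1}-35n)+d\,(\abs{V_2}-35n),
\]
and hence
\begin{equation}\label{eq:sep}
\abs{V_1\cap V_2}>35n.
\end{equation}
Moreover, in $H$ we have
\begin{equation}\label{eq:exp}
\abs{N(X)}\geq8\abs X\quad\text{whenever }\abs X\leq80n.
\end{equation}
Otherwise $X\cup N(X)$ would have fewer than $9\abs X\leq720n$ vertices and would span at least $d\abs X/2=10\kappa\abs X$ edges, contrary to sparsity.

We now show that $H$ is elastic. Let $x\neq y$ be vertices of $H$ and let $\ell\in[\sqrt n,2n]$ be admissible for them. Choose an integer $h$ with $6n\leq5^h<30n$, and put $\ell'=\ell-2h-t$. As $n$ is large, $\ell'\geq0$. Let $T$ be the forest with the following two components. The first is a path of length $\ell'$ that starts at the root and ends at the top of a complete $5$-ary tree of depth $h$. The second is a complete $5$-ary tree of depth $h$, rooted at its top. Let $X_0$ and $Y_0$ be the bottom levels of the two $5$-ary trees, and let $Z$ consist of all other vertices of $T$. Then
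\begin{equation}\label{eq:Z}
\abs{X_0}=\abs{Y_0}=5^h,\qquad\abs Z\leq2n+5^h/2\leq17n.
\end{equation}
So $T$ has at most $77n$ vertices and maximum degree at most $6$. By \eqref{eq:exp} and Lemma~\ref{lem:FP}, we may regard $T$ as a subgraph of $H$ with roots $x$ and $y$.

Delete $Z$ from $H$, and then repeatedly delete vertices whose current degree is less than $d/2$. Fewer than $\abs Z$ vertices are deleted in this second phase. Indeed, the first $\abs Z$ of them, together with $Z$, would form a set of $2\abs Z\leq34n$ vertices spanning more than $10\kappa\abs Z$ edges. Let $H'$ be the graph that remains and let $Z'=V(H)\setminus V(H')$, so that $\abs{Z'}\leq34n$. By \eqref{eq:Z}, the sets $X=X_0\setminus Z'$ and $Y=Y_0\setminus Z'$ have size at least $5^h-\abs Z\geq n$.

\begin{claim}
$H'$ satisfies \eqref{eq:cut}.
\end{claim}

\begin{proof}[Proof of Claim]
Let $V(H')=S\cup S'$ be a partition with $\abs S\leq\abs{S'}$. If $\abs S\leq1000n$, then sparsity gives $e(S,S')\geq(d/2-2\kappa)\abs S\geq\abs S$. Suppose that $\abs S>1000n$ and $e(S,S')<n$. Let $W$ be the set of vertices of $S$ with a neighbour in $S'$. The sets $V_1=S\cup Z'$ and $V_2=S'\cup W\cup Z'$ satisfy the conditions preceding \eqref{eq:sep}, but their intersection $W\cup Z'$ has fewer than $35n$ vertices. This is a contradiction.
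\end{proof}

The vertices of $X$ are at distance $\ell'+h$ from $x$ in $T$, and those of $Y$ are at distance $h$ from $y$. Since $\ell=\ell'+2h+t$ is admissible for $x$ and $y$, the integer $t$ is admissible for a vertex of $X$ and a vertex of $Y$. Lemma~\ref{lem:walk} gives a non-backtracking walk of length $t$ in $H'$ from some $u\in X$ to some $w\in Y$. By the girth assumption it is a path. The paths in $T$ from $x$ to $u$ and from $w$ to $y$ are disjoint, and they lie in $Z$ apart from $u$ and $w$. The three paths together form a path of length $\ell$ from $x$ to $y$.
\end{proof}

\section{Parity and a Proof of Proposition~\ref{prop:decomp}}\label{sec:parity}

An elastic subgraph can turn a short odd cycle into one of any prescribed odd length between $n$ and $2n$, as soon as the two are joined by two short disjoint paths. We let $U^0\cup U^1$ be a set in which such paths always exist.

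\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Let $H_1,\dots,H_r$ be a maximal family of vertex-disjoint elastic subgraphs of $F$. By Observation~\ref{obs}, $r\leq L$. Let $W_0$ be the union of their vertex sets. Obtain $W_{i+1}$ from $W_i$ by adding all vertices with at least two neighbours in $W_i$. There is an $i\leq L/\eps$ with $\abs{W_{i+1}\setminus W_i}\leq\eps n$. Fix it, and put
\[
U=W_i,\qquad U^\circ=W_{i+1}\setminus W_i,\qquad U^\ast=V(F)\setminus W_{i+1}.
\]
Provided that $U^0\cup U^1=U$, properties (D2)--(D4) hold. It remains to show that $F[U]$ is bipartite. Suppose that it is not. In particular, $r\geq1$.

Every vertex of $U$ is within distance $i$ of some $H_j$ in $F[U]$. So $U$ is covered by $r$ sets, in each of which any two vertices are at distance at most $\sqrt n+2i+2$. Every component of $F[U]$ therefore has diameter at most $r(\sqrt n+2i+3)$. Since $n$ is large, $F[U]$ contains an odd cycle $O$ of length at most $n/4$.

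Define the \emph{level} of $v\in U$ to be the least $l$ with $v\in W_l$. For each $v\in U\setminus W_0$, choose two neighbours of lower level and direct the corresponding edges away from $v$. A directed path has length at most $i$, and can meet $W_0$ only in its last vertex.

\begin{claim}\label{claim:link}
There are $r+1$ vertex-disjoint directed paths from $V(O)$ to $W_0$, where paths of length zero are allowed.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, by Menger's theorem, a set $Z$ of at most $r$ vertices meets all such paths. Call $v\in U\setminus Z$ \emph{blocked} if every directed path from $v$ to $W_0$ meets $Z$. A blocked vertex is not in $W_0$, and each of its two out-neighbours is blocked or in $Z$. All vertices of $V(O)\setminus Z$ are blocked, and by the girth assumption there are at least $r$ of them. Take $r$ blocked vertices with levels as low as possible. Together with $Z$ they form a set of at most $2r$ vertices that spans at least $2r$ edges. So $F$ has a cycle of length at most $2r\leq2L$, a contradiction.
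\end{proof}

Two of the paths in Claim~\ref{claim:link}, say $P$ and $P'$, end in the same graph $H=H_j$. We may shorten them so that each meets $O$ only in its first vertex. An \emph{ear} is a path in $F$ that joins two distinct vertices of $H$ and has no inner vertex in $H$. Call it \emph{bad} if its length is not admissible for its ends in $H$. We claim that there is a bad ear of length at most $n/2$.

If $O$ has at least two vertices in $H$, these vertices divide $O$ into ears. As $O$ is odd, one of the ears is bad. Suppose then that $O$ has at most one vertex in $H$. If there is such a vertex $z$, we may assume that $z\notin V(P')$, and we replace $P$ by the one-vertex path $z$. In either case, each of the two arcs of $O$ between the first vertices of $P$ and $P'$ combines with $P$ and $P'$ to form an ear of length at most $n/4+2i\leq n/2$. These two ears have the same ends and lengths of different parities, so one is bad.

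Let $\ell\leq n/2$ be the length of a bad ear. Since $m$ is odd, $m-\ell$ is admissible for its ends, and $\sqrt n\leq m-\ell\leq2n$. As $H$ is elastic, it contains a path of length $m-\ell$ between these ends. With the ear this gives a copy of $C_m$, a contradiction.
\end{proof}

\section{The Host Graph}\label{sec:host}

The host is a binomial random graph with a few edges removed. When $b$ is large compared with $s\log s$, we cannot ask that the whole graph be $\kappa$-sparse. Instead we show that, within each set $Y$, small dense subgraphs account for only part of the edges.

\begin{proof}[Proof of Proposition~\ref{prop:host}]
Use the parameters in \eqref{eq:param}. Let $N=Ln$ and $p=\nu/n$, and let $\Gamma=G(N,p)$. For an integer $q\in[s,s+b]$, note that
\begin{equation}\label{eq:nu}
\nu q\geq\nu s\geq b+\log2\qquad\text{and}\qquad\log q\leq\log s+b/s\leq\nu.
\end{equation}
Fix such a $q$ and a set $Y$ of size $y=Mqn$, and put $\mu=M\nu qy/10$. The expected number of edges in $\Gamma[Y]$ is at least $4\mu$, so
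\begin{equation}\label{eq:many}
\PP\big(e(\Gamma[Y])\leq2\mu\big)\leq e^{-\mu/2}.
\end{equation}

Run the following process on $\Gamma[Y]$. While some set $S$ of at most $1000n$ vertices spans more than $\kappa\abs S$ remaining edges, delete exactly $\kappa\abs S$ of them. The graph left at the end is $\kappa$-sparse. The process produces a sequence $(S_1,E_1),(S_2,E_2),\dots$ in which $S_i\subseteq Y$ and $1\leq\abs{S_i}\leq1000n$, and the $E_i$ are pairwise disjoint sets of $\kappa\abs{S_i}$ edges of $\Gamma[S_i]$.

For $1\leq u\leq1000n$, the choice of $\kappa$ gives $eup/(2\kappa)\leq e^{-3}u/(1000n)$. Therefore
\[
\binom yu\binom{\binom u2}{\kappa u}p^{\kappa u}\leq\left[\frac{ey}{u}\left(\frac{eup}{2\kappa}\right)^{\kappa}\right]^u\leq\big(Mqe^{-3\kappa}\big)^u\leq e^{-2\kappa u},
\]
where the last step uses $\log(Mq)\leq19+\nu\leq\kappa$. An integer $\sigma$ has fewer than $2^\sigma$ compositions, and the sets $E_i$ are disjoint. So the expected number of sequences as above with $\sum_i\abs{S_i}=\sigma$ is at most $2^\sigma e^{-2\kappa\sigma}\leq e^{-\kappa\sigma}$. The probability that the process deletes at least $\mu$ edges is thus at most
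\[
\sum_{\sigma\geq\mu/\kappa}e^{-\kappa\sigma}\leq2e^{-\mu}.
\]
Together with \eqref{eq:many}, this shows that with probability at least $1-3e^{-\mu/2}$ the graph $\Gamma[Y]$ has a $\kappa$-sparse subgraph with at least $\mu$ edges. Since $\kappa\leq31000\nu$, we have $\mu\geq42\kappa qy$.

By \eqref{eq:nu}, the number of choices for $Y$ is at most
\[
(eN/y)^y\leq(8e2^b)^y\leq e^{(b+4)y}\leq e^{6\nu qy}\leq e^{\mu/4}.
\]
A union bound over $q$ and $Y$ shows that, with probability $1-o(1)$ as $n\to\infty$, every such $\Gamma[Y]$ has a $\kappa$-sparse subgraph with at least $42\kappa q\abs Y$ edges.

Finally, let $D=pN=\nu L$ and $\Delta=\lceil10LD^2\rceil$. By Markov's inequality, the expected number of edges with an end of degree greater than $\Delta$ is at most $pN^2\cdot D/\Delta\leq n/10$. The expected number of cycles of length at most $g$ is at most $gD^g\leq n/10$, for large $n$. So with probability at least $4/5$ we can achieve (G2) by deleting at most $n$ edges. With probability at least $1/2$ we have $e(\Gamma)\leq pN^2=\nu L^2n$.

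Choose $\Gamma$ for which all three events hold, and let $G$ be the graph obtained after these deletions. Then (G1) and (G2) hold, and (G3) follows because $n<\kappa q\abs Y$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

The lower bound in Theorem~\ref{thm:main} was proved in Section~\ref{sec:lower}, so only the upper bound remains.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Use the parameters in \eqref{eq:param}, and take $\Delta$ from Proposition~\ref{prop:host}. Let $g\geq2L$ be at least the value that Proposition~\ref{prop:elastic} gives for $\Delta$ and $L$. Let $n$ be large and let $G$ be given by Proposition~\ref{prop:host}. By (G1),
\[
e(G)\leq64M^24^bs\big(s\log(2s)+b\big)n\leq128M^24^bs(s\log s+b)n,
\]
where we used that $s\geq2$ or $b\geq1$. It suffices to show that $G\to(C_{n_1},\dots,C_{n_k})$.

Suppose that $G$ has a colouring in which, for every $i$, the colour class $G_i$ contains no $C_{n_i}$. Number the colours so that $n_1,\dots,n_b$ are odd. For each $i\in[b]$, apply Proposition~\ref{prop:decomp} to the spanning subgraph $G_i$ with $\eps=1/(b+1)$. This gives sets $U_i^0,U_i^1,U_i^\ast,U_i^\circ$. Let $V$ be the set of vertices outside $\bigcup_iU_i^\circ$, so that
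\[
\abs V\geq Ln-n\geq4Ms2^bn.
\]

For $v\in V$, define $\tau(v)\in\{0,1,\ast\}^b$ by $v\in U_i^{\tau(v)_i}$ for all $i\in[b]$. Let $\omega(v)$ be the number of stars in $\tau(v)$. Let $Q(v)\subseteq\{0,1\}^b$ be the set of the $2^{\omega(v)}$ words obtained by replacing each star with $0$ or $1$. (If $b=0$, the cube consists of the empty word.) Since
\[
\sum_{z\in\{0,1\}^b}\ \sum_{v:\,z\in Q(v)}2^{-\omega(v)}=\abs V,
\]
there is a $z$ for which the inner sum is at least $4Msn$. Let $Y_j$ be the set of $v\in V$ with $z\in Q(v)$ and $\omega(v)=j$. Then
\[
\sum_{j=0}^b2^{-j}\abs{Y_j}\geq4Msn\geq(2s+2)Mn=\sum_{j=0}^\infty2^{-j}M(s+j)n.
\]
So there is a $j\in\{0,\dots,b\}$ with $\abs{Y_j}\geq Mqn$, where $q=s+j$. Fix $Y\subseteq Y_j$ of size $Mqn$. By (G3), $G[Y]$ has a $\kappa$-sparse subgraph $G'$ with more than $41\kappa q\abs Y$ edges.

Put $X_i=Y\cap U_i^\ast$ for $i\leq b$, and $X_i=Y$ for $i>b$. Each vertex of $Y$ lies in exactly $a+j$ of these sets, so
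\begin{equation}\label{eq:sum}
\sum_{i=1}^k\abs{X_i}\leq q\abs Y.
\end{equation}
Let $F_i$ be the graph on $X_i$ formed by the edges of $G'[X_i]$ that have colour $i$.

We count the edges of $G'$ that belong to no $F_i$. Such an edge has a colour $i\leq b$. The set $Y\setminus X_i$ is contained in $U_i^{z_i}$, which is independent in $G_i$ by (D1). So the edge joins $X_i$ to $U_i^{z_i}$, and by (D3) there are at most $\abs{X_i}$ such edges of colour $i$. In total there are at most $j\abs Y\leq\kappa q\abs Y$ of them. Using \eqref{eq:sum}, we obtain
\[
\sum_{i=1}^ke(F_i)>40\kappa q\abs Y\geq40\kappa\sum_{i=1}^kv(F_i).
\]

Hence $e(F_i)>40\kappa\,v(F_i)$ for some $i$. The graph $F_i$ is $\kappa$-sparse and inherits (G2), so by Proposition~\ref{prop:elastic} it has an elastic subgraph. If $i\leq b$, this contradicts (D2). If $i>b$, then $n_i$ is even and $G_i$ contains $C_{n_i}$ by Observation~\ref{obs}, again a contradiction.
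\end{proof}

\noindent
\textbf{Concluding Remarks.} Our results give the order of magnitude only. The constants are far apart, and we do not know whether $\sR_k(C_n)/(k4^kn)$ converges as first $n\to\infty$ through odd values and then $k\to\infty$. We also do not know whether a host with $O_\eps(k4^kn)$ edges can have as few as $(1+\eps)2^{k-1}n$ vertices, which would bring Theorem~\ref{thm:odd} closer to \eqref{eq:JS}.

The threshold for $n$ in our proofs is effective, but we have not tried to make it small. Some threshold is needed. For fixed odd $n$, Steiner~\cite{Ste} gave $k$-colourings of complete graphs of superexponential order in $k$ with no monochromatic odd cycle of length at most $n$. Pulling such a colouring back along a proper vertex colouring shows that every host for $C_n$ has superexponential chromatic number, and hence superexponentially many edges.

Finally, Theorem~\ref{thm:general} also bounds from below the induced size-Ramsey numbers of odd cycles, studied in~\cite{HKL,BDS,WW2}. It would be interesting to decide whether these are $4^{k+o(k)}n$ for large odd $n$.

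\begin{thebibliography}{JKOP19}

\bibitem[Bec83]{Beck}
J.~Beck.
\newblock On size Ramsey number of paths, trees, and circuits. I.
\newblock {\em J. Graph Theory}, 7:115--129, 1983.

\bibitem[BLS25]{BLS}
C.~Beke, A.~Li, and J.~Sahasrabudhe.
\newblock The multicolour size Ramsey number of a path.
\newblock arXiv preprint, 2025.

\bibitem[BoE73]{BolErd}
B.~Bollob\'as and P.~Erd\H{o}s.
\newblock On the structure of edge graphs.
\newblock {\em Bull. London Math. Soc.}, 5:317--321, 1973.

\bibitem[BS99]{BS}
B.~Bollob\'as and A.~D. Scott.
\newblock Exact bounds for judicious partitions of graphs.
\newblock {\em Combinatorica}, 19:473--486, 1999.

\bibitem[BE73]{BE}
J.~A. Bondy and P.~Erd\H{o}s.
\newblock Ramsey numbers for cycles in graphs.
\newblock {\em J. Combin. Theory Ser. B}, 14:46--54, 1973.

\bibitem[BDS24]{BDS}
D.~Brada\v{c}, N.~Dragani\'c, and B.~Sudakov.
\newblock Effective bounds for induced size-Ramsey numbers of cycles.
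\newblock {\em Combinatorica}, 44, 2024.

\bibitem[EFRS78]{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp.
\newblock The size Ramsey number.
\newblock {\em Period. Math. Hungar.}, 9:145--161, 1978.

\bibitem[FK10]{FK}
U.~Feige and S.~Kogan.
\newblock Balanced coloring of bipartite graphs.
\newblock {\em J. Graph Theory}, 64:277--291, 2010.

\bibitem[FP87]{FP}
J.~Friedman and N.~Pippenger.
\newblock Expanding graphs contain all small trees.
\newblock {\em Combinatorica}, 7:71--76, 1987.

\bibitem[HK\L95]{HKL}
P.~E. Haxell, Y.~Kohayakawa, and T.~\L uczak.
\newblock The induced size-Ramsey number of cycles.
\newblock {\em Combin. Probab. Comput.}, 4:217--239, 1995.

\bibitem[JKOP19]{JKOP}
R.~Javadi, F.~Khoeini, G.~R. Omidi, and A.~Pokrovskiy.
\newblock On the size-Ramsey number of cycles.
\newblock {\em Combin. Probab. Comput.}, 28:871--880, 2019.

\bibitem[JM23]{JM}
R.~Javadi and M.~Miralaei.
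\newblock The multicolor size-Ramsey numbers of cycles.
\newblock {\em J. Combin. Theory Ser. B}, 158:264--285, 2023.

\bibitem[JS21]{JS}
M.~Jenssen and J.~Skokan.
\newblock Exact Ramsey numbers of odd cycles via nonlinear optimisation.
\newblock {\em Adv. Math.}, 376:107444, 2021. arXiv:1608.05705.

\bibitem[Kri19]{Kri}
M.~Krivelevich.
\newblock Long cycles in locally expanding graphs, with applications.
\newblock {\em Combinatorica}, 39:135--151, 2019.

\bibitem[LM23]{LM}
H.~Liu and R.~Montgomery.
\newblock A solution to Erd\H{o}s and Hajnal's odd cycle problem.
\newblock {\em J. Amer. Math. Soc.}, 36:1191--1234, 2023.

\bibitem[\L SS12]{LSS}
T.~\L uczak, M.~Simonovits, and J.~Skokan.
\newblock On the multi-colored Ramsey numbers of cycles.
\newblock {\em J. Graph Theory}, 69:169--175, 2012.

\bibitem[Mad72]{Mad}
W.~Mader.
\newblock Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte.
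\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem[Ste26]{Ste}
R.~Steiner.
\newblock Multicolor Ramsey numbers of odd cycles are superexponential.
\newblock arXiv:2608.02537, 2026.

\bibitem[WW26a]{WW}
L.~Wang and X.~Wang.
\newblock The multicolour size-Ramsey number of an even cycle.
\newblock arXiv:2608.30481, 2026.

\bibitem[WW26b]{WW2}
L.~Wang and X.~Wang.
\newblock Induced size-Ramsey numbers of odd cycles via spread measures.
\newblock arXiv:2609.06481, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:FP}}

We follow Friedman and Pippenger~\cite{FP}. Let $T'\subseteq H$ be a forest with at most $m$ vertices and maximum degree at most $D$. For $X\subseteq V(H)$ put
\[
f(X)=\abs{N(X)\setminus V(T')}-\sum_{v\in X}\big(D-d_{T'}(v)\big),
\]
where $d_{T'}(v)=0$ if $v\notin V(T')$. The function $f$ is submodular, and
\begin{equation}\label{eq:f}
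f(X)\geq2\abs X-v(T')\quad\text{whenever }\abs X\leq m.
\end{equation}
Call $T'$ \emph{good} if $f(X)\geq0$ for all $X$ with $\abs X\leq m$. By \eqref{eq:f}, the forest consisting of the two isolated vertices $x$ and $y$ is good. It is therefore enough to prove that if $T'$ is good, $v(T')<m$, and $w\in V(T')$ has $d_{T'}(w)<D$, then some new leaf can be attached at $w$ so that the forest stays good.

Call $X$ \emph{critical} if $\abs X\leq m$ and $f(X)=0$. By \eqref{eq:f}, a critical set has size at most $m/2$. The union of two critical sets thus has size at most $m$, and it is critical by submodularity.

Attaching a vertex $u\in N(w)\setminus V(T')$ as a leaf at $w$ changes $f(X)$ by
\[
\mathbf 1_{w\in X}+\mathbf 1_{u\in X}-\mathbf 1_{u\in N(X)}.
\]
If the new forest is not good, there is consequently a critical set $X_u$ with $u\in N(X_u)$ and $w\notin X_u$. Suppose that this happens for every such $u$, and let $X$ be the union of the sets $X_u$ (which is empty if there is no such $u$). Then $X$ is critical, $w\notin X$, and $N(w)\setminus V(T')\subseteq N(X)$. Hence
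\[
f(X\cup\{w\})=-\big(D-d_{T'}(w)\big)<0.
\]
Since $\abs{X\cup\{w\}}\leq m/2+1\leq m$, this contradicts the goodness of $T'$. \qed

\end{document}
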